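\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newenvironment{proo}{{\flushleft \bf Proof :}}{\hfill $\square$ \vspace{2mm}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deformations of hyperbolic surfaces\\ of real projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnotetext{{\it AMS mathematical classification \/}: 53A20, 52A30, 14P25.}}

\begin{center}
{\bf Abstract}
\end{center}

A closed surface in $\R\p^3$ is called hyperbolic if it is a non-degenerate
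saddle at each of its points. Arnold asked whether such a surface can be
deformed to a quadric through embedded hyperbolic surfaces. This paper gives a
positive answer for all quartic surfaces and, more generally, for all smooth
surfaces which meet every line in at most four points, counted with
multiplicities. This is deduced from the same result for surfaces of arbitrary
order, one side of which is swept by lines while the other contains a line.

\bigskip

\begin{center}
{\bf Introduction}
\end{center}

Let $H$ be a smooth closed connected surface embedded in the real projective
space $\p^3$. Its second fundamental form at a point is well defined up to a
non-zero factor. If this form is everywhere definite, a classical theorem says
that $H$ bounds a convex body in some affine chart, and it is then easy to
deform $H$ to an ellipsoid. If the form is everywhere non-degenerate and
indefinite, we say that $H$ is \emph{hyperbolic}. The model is now the
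one-sheeted hyperboloid. A hyperbolic surface is a torus, and its complement has
two connected components, which will be called its \emph{sides}.

V.~I.~Arnold \cite{arnold,problemes} asked how much of the convex picture
survives. Two of his questions are the following. Does each side of a hyperbolic
surface contain a line~? Is the space of hyperbolic surfaces connected~? Let us
call $H$ \emph{standard} if there is an isotopy from $H$ to a quadric through
embedded hyperbolic surfaces. The second question, which is the subject of this
article, asks whether all hyperbolic surfaces are standard.

The closest earlier work is that of A.~Khovanskii and D.~Novikov, and it deals
with the first question. They found a line in any side whose sections by the
planes through some exterior line are convex \cite{kn_dualite,kn_droite}. They
also treated surfaces asymptotic to a quadratic cone, and showed that the affine
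analogue of the question has a negative answer \cite{kn_affine}. Quartic
surfaces close to the hyperboloid have been studied by V.~Ovsienko and
S.~Tabachnikov \cite{ot}, in connection with their quadratic points. I know of
no published answer to the second question, even for quartics.

\medskip

The difficulty is that indefinite quadratic forms do not form a convex cone, so
that one cannot interpolate between two saddles. Moreover, the surface has to
stay embedded, although its plane sections may be arbitrary Jordan curves
(example \ref{exem_jordan}). I will recover some convexity by working with lines
instead of points. The relevant notion is the following~: a side $K$ of $H$ is
\emph{swept by lines} if
\begin{itemize}
\item[(S1)] every point of $K$ lies on a line contained in $K$;
\item[(S2)] every point $x \in H$ lies on a line which meets $H$ at $x$ with
multiplicity exactly 2, and whose other points all belong to $K$.
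\end{itemize}
The main result is theorem \ref{theo_principal}~: \emph{if one side of a
hyperbolic surface is swept by lines and the other side contains a line, then
the surface is standard.} No convexity of the plane sections is assumed. Theorem
\ref{theo_ordre} shows that these hypotheses are automatic when no line meets
$H$ in more than four points, counted with multiplicities. As a consequence,
\emph{both questions have a positive answer for every hyperbolic component of a
real quartic surface} (corollary \ref{coro_quartique}). The isotopy takes place
among smooth surfaces, which need not be algebraic.

\medskip

The lines which miss a fixed line are the graphs of $2 \times 2$ matrices, and
two of them meet when the matrices differ by a matrix of rank one. A covector of
rank one at a line singles out a point on this line and a plane through it. In
this way, a hypersurface in the space of lines defines a surface of $\p^3$,
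through those of its conormal vectors which have rank one. This correspondence
is classical, see \cite[chapter 4]{gkz}. In section \ref{section_enveloppe}, I
show that it takes level sets of \emph{rank-one convex} functions, in the sense
of the calculus of variations \cite{muller}, to embedded hyperbolic surfaces.
Since these functions form a convex cone, they are easy to deform. Section
\ref{section_deformation} uses this to reach a quadric, by adding a function
which only depends on the point where the line meets one fixed plane. Section
\ref{section_balayage} proves that a surface with a swept side, the other side
of which contains a line, is a smooth limit of surfaces of this kind. Examples,
including quartics, are treated in section \ref{section_exemples}.

The drawback of the method is that it only sees the lines contained in a side.
It says nothing about surfaces neither side of which is a union of lines, and I
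have not been able to settle the question of connectedness for these.

\medskip
\noindent
{\bf Further questions :}
\begin{itemize}
\item
Can every hyperbolic surface be deformed to one which satisfies the hypotheses
of theorem \ref{theo_principal}~? This is now equivalent to Arnold's question.
\item
In theorem \ref{theo_principal}, do the other hypotheses follow from (S2)~?
\item
What happens for sextic surfaces~? The proof of lemma \ref{lemm_disque} does not
apply to them.
\end{itemize}

\tableofcontents

\section{Surfaces defined by functions of lines}
\label{section_enveloppe}

\subsection{Notations}

Smooth means $C^\infty$. Hyperbolicity is an open condition for the $C^2$
topology, so that a hyperbolic surface which is a $C^2$ limit of standard
surfaces is standard. Let me also recall why a hyperbolic surface $H$ is a
separating torus. The asymptotic directions define a line field on a double
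cover of $H$, so $\chi(H)=0$. On the other hand, $w_1(H)$ is the restriction of
the class dual to $H$, and $\chi(H) \equiv w_1(H)^2$ modulo 2. Therefore this
dual class vanishes, and $H$ is orientable and separates $\p^3$.

We write the points of $\p^3$ as $[t:y]$ with $t,y \in \R^2$, and we denote by
$\ell_\infty$ the line $t=0$. Let $\M$ be the space of real $2\times 2$
matrices, with its Euclidean norm. The lines which miss $\ell_\infty$ are the
$$
\ell_M = \{ [t:Mt] : t \neq 0 \}, \qquad M \in \M .
$$
This affine structure on a set of lines is also the one used in
\cite{kn_droite}. Linear changes of $t$ and of $y$, as well as the substitutions
$y \mapsto y-M_0t$, act on $\M$ by affine maps which preserve the directions of
rank one.

If $x=[t:y] \notin \ell_\infty$, the lines through $x$ form the affine plane
$A_x = \{ M : Mt=y \}$. Any two distinct points of $A_x$ differ by a matrix of
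rank one.

\begin{defi}\
\begin{itemize}
\item
A subset $G \subset \M$ is lamination convex if it contains the segment
$[M_0,M_1]$ whenever $M_0,M_1 \in G$ and $M_1-M_0$ has rank one.
\item
A function $\varphi$ is admissible if it is defined and smooth on an open
lamination convex set $G$, and if $D^2\varphi(X,X)>0$ on $G$ for every $X$ of
rank one.
\item
A pair $(\varphi,c)$ is regular if $\varphi$ is admissible, if
$Z=\{\varphi \leq c\}$ is compact and not empty, and if $d\varphi$ does not
vanish on $\{\varphi=c\}$.
\end{itemize}
\end{defi}

\noindent
If $\varphi$ is admissible, then $A_x \cap G$ is convex and $\varphi$ is
strictly convex on it. The sublevel sets of $\varphi$ are lamination convex.

\subsection{Lines contained in a side}

In this subsection, I explain where lamination convex sets come from.

\begin{lemm}
\label{lemm_pinceau}
Let $H$ be a hyperbolic surface, each side of which contains a line. Let $m$ be
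a line in one side and let $W$ be the other side. For every plane
$\Pi \supset m$, the section $\overline W \cap \Pi$ is a smooth closed disc.
\end{lemm}
\begin{proo}
Let $\pi : \p^3 \setminus m \rightarrow \p^1$ be the projection from $m$. At a
critical point of $\pi_{|H}$, the Hessian is a non-zero multiple of the second
fundamental form, so this point is a non-degenerate saddle. Since $\chi(H)=0$,
the Poincar\'e--Hopf formula shows that there is no critical point. Therefore
$\pi : \overline W \rightarrow \p^1$ is a locally trivial fibration. Its total
space is connected and a line in $W$ provides a section, so its fibers are
connected. They are compact domains in the affine planes $\Pi \setminus m$. The
union of their outer boundary circles is open and closed in $H$, hence equal to
$H$. Thus the fibers are discs.
\end{proo}

\begin{prop}
\label{prop_lamination}
Let $H$ be a hyperbolic surface with sides $K$ and $U$, and assume that
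$\ell_\infty \subset U$. Then $\{ M : \ell_M \subset K \}$ is open, bounded and
lamination convex.
\end{prop}
\begin{proo}
It is clearly open, and it is bounded because $U$ is a neighbourhood of
$\ell_\infty$. Let $M_0,M_1$ be in this set, with $M_1-M_0$ of rank one, and let
$M_s=(1-s)M_0+sM_1$. The lines $\ell_{M_0}$ and $\ell_{M_1}$ meet at a point $o$
and span a plane $\Pi$, which meets $\ell_\infty$ at a single point $o'$. The
$\ell_{M_s}$, $s \in \R$, are all the lines of $\Pi$ through $o$, except the
line $oo'$. The complement of $\ell_{M_0} \cup \ell_{M_1}$ in $\Pi$ has two
components. One contains $o'$, and the other is the union of the
$\ell_{M_s} \setminus \{o\}$ for $0<s<1$. By lemma \ref{lemm_pinceau},
$\overline U \cap \Pi$ is connected. Since it contains $o'$, it misses the
second component.
\end{proo}

\subsection{The envelope of a regular pair}

\begin{defi}
Let $(\varphi,c)$ be regular. We denote by $K(\varphi,c)$ the union of the lines
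$\ell_M$ with $\varphi(M) \leq c$. The boundary $S(\varphi,c)$ of this compact
set is called the envelope of $(\varphi,c)$.
\end{defi}

Let $x \in K(\varphi,c)$. Since $\{\varphi \leq c\}$ is compact, $\varphi$
attains its minimum on $A_x \cap G$, at a unique and non-degenerate critical
point $m(x)$. By the implicit function theorem this critical point persists for
nearby $x$, and by convexity it is still the minimum. Therefore $m$ and the
\emph{value function}
$$
f(x) = \min_{A_x \cap G} \varphi = \varphi(m(x))
$$
are defined and smooth on a neighbourhood of $K(\varphi,c)$, in which
$K(\varphi,c)=\{f \leq c\}$. If $x=[t:y]$, the function
$\varphi(M)-f([t:Mt])$ is non-negative and vanishes at $m(x)$. Thus
\begin{equation}
\label{differentielle}
\varphi(M) \mbox{ and } f([t:Mt]) \mbox{ have the same differential at } M=m(x).
\end{equation}

\begin{theo}
\label{theo_enveloppe}
The envelope of a regular pair is a smooth closed embedded surface, and each of
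its components is hyperbolic. Let $(\varphi_s,c)$, $s \in [0,1]$, be a smooth
family of regular pairs on the same set $G$, such that
$\{(M,s) : \varphi_s(M) \leq c\}$ is compact. Then the envelopes
$S(\varphi_s,c)$ form an isotopy.
\end{theo}
\begin{proo}
By (\ref{differentielle}), $df$ does not vanish on $\{f=c\}$. Hence
$S(\varphi,c)=\{f=c\}$, and this is a smooth closed surface. In a family, the
value function is smooth in $(x,s)$, and the last assertion follows from
Ehresmann's theorem.

Let us compute the second fundamental form at $x \in S(\varphi,c)$. Denote by
$p,q \in \R^2$ the columns of a matrix. In the affine chart $t=(1,\tau)$, the
corresponding line has equation $y=p+\tau q$. After a change of coordinates, we
may assume that $x$ is the origin of this chart, that $m(x)=0$ and, thanks to
(\ref{differentielle}), that
$$
\varphi(p,q) = c + p_2 + Q(p,q) + O(3),
$$
where $Q$ is a quadratic form, positive on the matrices of rank one. Since
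$f(\tau,y)=\min_q \varphi(y-\tau q,q)$, we get
$$
f(\tau,y) = c + y_2 + \min_q \big( Q(y,q) - \tau q_2 \big) + O(3).
$$
The tangent plane is $y_2=0$. On this plane, we first minimise in $q_1$ and
write
$$
\min_{q_1} Q\big((y_1,0),(q_1,q_2)\big) = A y_1^2 + 2B y_1 q_2 + C q_2^2 .
$$
A matrix with a zero row or a zero column has rank at most one, so $A>0$ and
$C>0$. Minimising in $q_2$, we find that the second fundamental form is
proportional to
$$
A y_1^2 - \frac 1C \Big( B y_1 - \frac \tau 2 \Big)^2 ,
$$
which is non-degenerate and indefinite.
\end{proo}

\begin{exem}
\label{exem_boule}
If $\varphi(M)=|M|^2$ and $c>0$, then $f([t:y])=|y|^2/|t|^2$, and the envelope
is the quadric $|y|^2=c|t|^2$.
\end{exem}

\section{Deformation of an envelope}
\label{section_deformation}

To deform $S(\varphi,c)$, one is tempted to let $c$ decrease. This fails,
because an admissible function may have many critical points, at which the
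topology of the envelope changes. In this section, I shrink instead one plane
section of $K(\varphi,c)$, and I keep only the lines which go through the
smaller section.

\subsection{A convex function on a disc}

We will use the following result \cite[theorem 2.1]{bishop}~: a closed disc
with smooth boundary in $\R^2$, equipped with its length metric, is a CAT(0)
space. In such a space, the distance to a point is convex along geodesics, and
in particular along the straight segments contained in the disc.

\begin{lemm}
\label{lemm_plan}
Let $D \subset \R^2$ be a closed disc with smooth boundary, and let $B$ be an
open round disc centered at $0$, whose closure lies in the interior of $D$.
There is a smooth function $h \geq 0$ on a neighbourhood of $D$ such that
\begin{itemize}
\item
$h(0)=0$ and the Hessian of $h$ is everywhere positive semi-definite;
\item
$\nabla h$ does not vanish on $D \setminus B$;
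\item
at no point of $\partial D$ is $\nabla h$ a negative multiple of the outer unit
normal $n$.
\end{itemize}
\end{lemm}
\begin{proo}
For small $\eta>0$, the closed $\eta$-neighbourhood $D'$ of $D$ is a smooth
disc. Let $\delta$ be the distance to $0$ for the length metric of $D'$. It is
locally convex in the interior of $D'$. Let $y \neq 0$ be an interior point. The
shortest path from $0$ to $y$ ends with a short straight segment $[z,y]$. Near
$y$ we have $\delta \leq \delta(z)+|\cdot - z|$, with equality at $y$. Being
convex, $\delta$ is therefore differentiable at $y$, and $\nabla\delta(y)$ is
the unit vector directing $[z,y]$. A differentiable convex function is $C^1$, so
$\delta$ is $C^1$ away from $0$.

Assume that $\nabla\delta(y)=-n(y)$ for some $y \in \partial D$. Then the
shortest path to $y$ passes through $z=y+\eta\, n(y) \in \partial D'$ and leaves
$z$ along the inner normal. Take two points of this path, before and after $z$,
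at a small Euclidean distance $r$ from $z$. The portion of the path between them
has length at least $2r$. Since $D'$ is close to a half-plane near $z$, their
distance in $D'$ is at most $(\sqrt 2+o(1))r$. This is a contradiction.

Now convolve $\delta$ with a smooth non-negative radial kernel of mass one and
small support. The result is smooth and locally convex near $D$, and its
gradient is uniformly close to $\nabla\delta$ on $D \setminus B$. Since
$\delta(y)=|y|$ on $B$, it is radial near $0$ and has its minimum at $0$. We
obtain $h$ by subtracting this minimum.
\end{proo}

\subsection{Deformation to a quadric}

Let $e_1=(1,0)$.

\begin{theo}
\label{theo_deformation}
Let $(\varphi,c)$ be a regular pair with connected envelope. Then $S(\varphi,c)$
is standard.
\end{theo}
\begin{proo}
Let $Z=\{\varphi \leq c\}$. The minimum of $\varphi$ on $Z$ is attained at a
critical point, so it is smaller than $c$. We may assume that this point is $0$.
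Adding to $\varphi$ a small positive multiple of $|M|^2$ changes the envelope by
a hyperbolic isotopy, by theorem \ref{theo_enveloppe}. So we may also assume
that $0$ is the only minimum and that it is non-degenerate.

The hyperbolic surface $S(\varphi,c)$ separates $\ell_0$ from $\ell_\infty$. By
lemma \ref{lemm_pinceau}, $D=\{Me_1 : M \in Z\}$ is a smooth closed disc. Let
$g(y)=f([e_1:y])$. We have $D=\{g \leq c\}$, and $dg \neq 0$ on
$\{g=c\}=\partial D$ by (\ref{differentielle}). Moreover $g$ has a
non-degenerate minimum at $0$. Choose a small round disc $B$ centered at $0$ on
which $g$ is strictly convex, and let $h$ be given by lemma \ref{lemm_plan}.

We first shrink $G$, so that $h(Me_1)$ is defined on it. Let $O$ be a small open
neighbourhood of $Z$, relatively compact in $G$, and let
$c<c'<\min_{\partial O} \varphi$. The set $O \cap \{\varphi<c'\}$ is lamination
convex, since a segment in $\{\varphi<c'\}$ cannot cross $\partial O$. We take
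it as our new $G$.

Let $\Lambda>0$ and $\sigma_0=c-\varphi(0)$, and set
$$
\varphi_\sigma(M) = \varphi(M) + \sigma\, e^{\Lambda h(Me_1)},
\qquad 0 \leq \sigma < \sigma_0 .
$$
These functions are admissible, and $Z_\sigma=\{\varphi_\sigma \leq c\}$ is a
closed subset of $Z$ containing $0$. I claim that if $\Lambda$ is large enough,
then all the pairs $(\varphi_\sigma,c)$ are regular.

Indeed, let $M$ be a critical point of $\varphi_\sigma$ with
$\varphi_\sigma(M)=c$, and let $y=Me_1 \in D$ and $x=[e_1:y]$. The added term is
constant on $A_x$, so $M=m(x)$. By (\ref{differentielle}), $y$ is a critical
point of $g+\sigma e^{\Lambda h}$, with value $c$. Eliminating $\sigma$, we get
\begin{equation}
\label{critique}
\nabla g(y) + \Lambda\, \big(c-g(y)\big)\, \nabla h(y) = 0 .
\end{equation}
On $\partial D$, $\nabla g$ is a positive multiple of $n$. By lemma
\ref{lemm_plan}, there is therefore an open neighbourhood of $\partial D$ in
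$D$, independent of $\Lambda$, where (\ref{critique}) has no solution. On the
rest of $D \setminus B$, the function $(c-g)|\nabla h|$ has a positive lower
bound, so (\ref{critique}) has no solution there for large $\Lambda$. Thus
$y \in B$. On $B$, the function $g+\sigma e^{\Lambda h}$ is strictly convex with
minimum at $0$. Hence $y=0$ and $\sigma=\sigma_0$, which is excluded. This
proves the claim.

By theorem \ref{theo_enveloppe}, it is now enough to show that
$S(\varphi_\sigma,c)$ is standard for one value of $\sigma$. Let $G'$ be a ball
centered at $0$, on the closure of which $\varphi$ is defined and has positive
definite Hessian. Since $Z_\sigma \subset \{\varphi \leq c-\sigma\}$, we have
$Z_\sigma \subset G'$ for $\sigma$ close to $\sigma_0$. Choose $\lambda$ such
that $\varphi_\sigma(0)+\lambda|M|^2 \geq \varphi_\sigma(M)$ on $G'$. The convex
combinations of these two functions are strictly convex on $G'$, with $0$ as
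their only critical point, and their sublevel sets of level $c$ lie in
$Z_\sigma$. They define an isotopy from $S(\varphi_\sigma,c)$ to a quadric, by
theorem \ref{theo_enveloppe} and example \ref{exem_boule}.
\end{proo}

\section{Surfaces with a swept side}
\label{section_balayage}

In this section, I prove the main result.

\begin{theo}
\label{theo_principal}
Let $H$ be a hyperbolic surface. Assume that one side $K$ of $H$ is swept by
lines, and that the other side contains a line. Then $H$ is standard.
\end{theo}

By theorem \ref{theo_deformation}, we only have to approximate $H$ by envelopes.
We choose the coordinates so that $\ell_\infty$ misses $\overline K$. Let $\rho$
be a smooth function on $\p^3$ such that $K=\{\rho<0\}$ and such that $H$ is the
regular level $\{\rho=0\}$. We fix $b>0$ so small that $\rho>2b$ on
$\ell_\infty$, and that the levels $\{\rho=s\}$ for $|s| \leq 2b$ are regular
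and are hyperbolic surfaces.

The natural function of a line is the maximum of $\rho$ on it. However this
function is constant on some segments of tangent lines to $H$, and it need not
be rank-one convex. We will correct it by favouring one tangent line at each
point.

\subsection{A choice of tangent lines}

For $|\rho(x)|<2b$, let $I_x$ be the set of $M \in A_x$ such that the
restriction of $\rho$ to $\ell_M$ attains its maximum only at $x$, this maximum
being non-degenerate.

\begin{lemm}
\label{lemm_section}
After decreasing $b$, there is a smooth map $k:\p^3 \rightarrow \M$ such that
$k(x) \in I_x$ whenever $|\rho(x)| \leq b$.
\end{lemm}
\begin{proo}
Let us show that $I_x$ is convex. Let $M_0 \neq M_1$ be in $I_x$. The two lines
span the plane $\Pi$ tangent at $x$ to the level surface of $\rho$. Apply
proposition \ref{prop_lamination} to $\{\rho<s\}$, and let $s$ decrease to
$\rho(x)$. We find that $\rho \leq \rho(x)$ on the sector of $\Pi$ covered by
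the lines $\ell_M$, $M \in [M_0,M_1]$. The Hessian of $\rho_{|\Pi}$ at $x$
changes sign across each of its isotropic directions, so it is negative on the
directions interior to the sector. If $\rho$ took the value $\rho(x)$ at an
interior point of the sector, then $\rho_{|\Pi}$ would have a local maximum
there, which contradicts hyperbolicity. Thus $[M_0,M_1] \subset I_x$.

By (S2), $I_x \neq \emptyset$ for $x \in H$. If $M \in I_x$, we can extend
$\ell_M$ to a smooth family of lines, tangent at the nearby points $x'$ to the
levels of $\rho$. A unique non-degenerate maximum is stable, so these lines
belong to $I_{x'}$. A partition of unity gives $k$ near $H$, and we extend it by
means of a cut-off function.
\end{proo}

Let $N \geq 1$ and $\eps>0$. We will choose first $N$ large, then $\eps$ small.
We set
$$
\gamma(x,M) = e^{N|M-k(x)|^2}-1, \qquad
\Phi(M) = \max_{x \in \ell_M} \big( \rho(x)+\eps\,\gamma(x,M) \big).
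$$
The function $\Phi$ is continuous on $\M$. Let
$G_0=\{M : \rho<b \mbox{ on } \ell_M\}$; this set is open, bounded and
lamination convex by proposition \ref{prop_lamination}. We take $\eps$ so small
that $\eps\gamma \leq b/2$ on $\p^3 \times G_0$.

\begin{lemm}
\label{lemm_valeur}
If $\eps$ is small enough, the following holds for all $x$ with
$|\rho(x)| \leq b$. The function $\Phi$ is smooth near $k(x)$, we have
$\Phi(k(x))=\rho(x)$, and
$$
\Phi(M) \geq \rho(x)+\eps |M-k(x)|^2 \quad \mbox{for all } M \in A_x .
$$
\end{lemm}
\begin{proo}
The inequality is clear from the definition. By compactness, there are constants
$a,a'>0$ such that, for all such $x$ and all $x' \in \ell_{k(x)}$,
$$
\rho(x') \leq \rho(x)-a\,{\rm dist}(x,x')^2, \qquad
0 \leq \gamma(x',k(x)) \leq a'\,{\rm dist}(x,x')^2 .
$$
If $\eps a'<a$, the maximum defining $\Phi(k(x))$ is attained only at $x$ and is
non-degenerate. The other assertions follow.
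\end{proo}

\subsection{A differential inequality}

\begin{prop}
\label{prop_convexe}
One can choose $N$ such that, for all small enough $\eps$, there is $\mu>0$ for
which the function
$$
\Phi_1 = \exp\big( \mu \max(\Phi,-b/2) \big)
$$
is convex on every segment of $G_0$ with a direction of rank one.
\end{prop}
\begin{proo}
A continuous function of one variable is convex as soon as it is touched from
below, at each point, by a smooth function with non-negative second derivative
at that point. Where $\Phi \leq -b/2$, a constant does this for $\Phi_1$. So let
$M \in G_0$ with $\Phi(M)>-b/2$, and let $X$ have rank one and norm one. It is
enough to find a smooth function $u$, defined near $0$, such that
\begin{equation}
\label{but}
u(s) \leq \Phi(M+sX), \qquad u(0)=\Phi(M), \qquad u''(0)+\mu\, u'(0)^2 \geq 0,
\end{equation}
where $\mu$ must not depend on $M$ and $X$.

Let $x \in \ell_M$ be a point where the maximum defining $\Phi(M)$ is attained.
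We have $|\rho(x)| \leq b$. After a rotation of the variable $t$, we may assume
that $x=[e_1:Me_1]$. Write $Xt=(\alpha t_1+\beta t_2)\,v$, with $|v|=1$ and
$\alpha^2+\beta^2=1$. The lines $\ell_{M+sX}$ lie in the plane $\Pi$
parametrised by
$$
(\tau,z) \mapsto [\,(1,\tau) : M(1,\tau)+zv\,],
$$
in which $x$ is the origin and $\ell_{M+sX}$ has equation
$z=s(\alpha+\beta\tau)$. We consider $\rho$ as a function of $(\tau,z)$, and
$\gamma(\cdot,M+sX)$ as a function of $(\tau,z,s)$. Subscripts denote partial
derivatives at the origin, and $Q$ is the Hessian of $\rho_{|\Pi}$ at the
origin. Since $x$ is a maximum, we have
\begin{equation}
\label{maximum}
\rho_\tau+\eps\gamma_\tau=0 .
\end{equation}

The point $x$, the rotation, $M$ and $v$ stay in a compact set which does not
depend on $N$ and $\eps$. When $\rho_\tau=\rho_z=0$, the plane $\Pi$ is tangent
to a hyperbolic level of $\rho$, so $Q$ is positive on some vector of the form
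$(\theta,1)$. By compactness, there are positive constants
$C_0,C_1,c_1,\delta$, independent of $N$ and $\eps$, such that~:
\begin{itemize}
\item
$|Q(w)| \leq C_0|w|^2$ for all $w \in \R^2$;
\item
if $|\rho_\tau| \leq \delta$ and $|\rho_z| \leq \delta$, there is $\theta$ with
$|\theta| \leq C_1$ and $Q(\theta,1) \geq c_1$.
\end{itemize}
We now fix $N \geq 1$ with $2N \geq C_1^2+1$. If
$\xi=2N\langle M-k(x),X\rangle$ and $E=e^{N|M-k(x)|^2} \geq 1$, then
$\gamma_s=\xi E$ and $\gamma_{ss}=(2N+\xi^2)E$. Therefore
\begin{equation}
\label{gamma}
\gamma_{ss}-2C_1|\gamma_s| \geq (2N-C_1^2)E \geq 1 .
\end{equation}
From now on, the constants implied by $O(\cdot)$ may depend on $N$, but not on
$\eps$, $M$, $X$ or $x$. By (\ref{maximum}), $|\rho_\tau| \leq \delta$ for small
$\eps$.

Let $\lambda$ be a real number with $|\lambda| \leq \max(C_1,1)$. We define
$u(s)$ as the value of $\rho+\eps\gamma(\cdot,M+sX)$ at the point
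$(\tau,z)=(\lambda s,\ \alpha s+\beta\lambda s^2)$ of $\ell_{M+sX}$. The first
two conditions of (\ref{but}) hold. Using (\ref{maximum}), we compute
\begin{align*}
u'(0) &= \alpha\rho_z+\eps\gamma_s+O(\eps|\alpha|),\\
u''(0) &= Q(\lambda,\alpha)+2\beta\lambda\rho_z+\eps\gamma_{ss}
+O\big(\eps(|\lambda|+|\alpha|)\big).
\end{align*}
Let $\alpha_0=\min(1/2,\ \delta/(4C_0))$. To choose $\lambda$, we distinguish
three cases.

\begin{itemize}
\item
Assume that $|\rho_z| \leq \delta$, and take $\lambda=\theta\alpha$. Since
$|\alpha\rho_z| \leq |u'(0)|+\eps|\gamma_s|+O(\eps|\alpha|)$, inequality
(\ref{gamma}) gives
$$
u''(0) \geq c_1\alpha^2-O(\eps|\alpha|)+\eps-2C_1|u'(0)| .
$$
The sum of the first two terms is at least $-O(\eps^2)$. For small $\eps$ we get
$u''(0) \geq \eps/2-2C_1|u'(0)|$, and (\ref{but}) holds if
$\mu \geq 2C_1^2/\eps$.
\item
Assume that $|\rho_z|>\delta$ and $|\alpha| \leq \alpha_0$, so that
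$|\beta| \geq 1/2$. Take $\lambda=\pm\alpha_0$, with $\beta\lambda\rho_z>0$.
Then
$$
u''(0) \geq \alpha_0\delta-2C_0\alpha_0^2-O(\eps)
\geq \alpha_0\delta/2-O(\eps),
$$
which is positive for small $\eps$.
\item
Assume that $|\rho_z|>\delta$ and $|\alpha|>\alpha_0$, and take $\lambda=0$. For
small $\eps$ we have $|u'(0)| \geq \alpha_0\delta/2$ and $u''(0) \geq -C_0-1$.
So (\ref{but}) holds if $\mu \geq 4(C_0+1)/(\alpha_0\delta)^2$.
\end{itemize}
One value of $\mu$ is suitable for the three cases, and the proposition is
proved.
\end{proo}

\subsection{Approximation by envelopes}

\noindent
{\bf Proof of theorem \ref{theo_principal} :}
Let $W=\{|\rho| \leq b/4\}$. By (S1), each point of the compact set
$\{\rho \leq -b/4\}$ lies on a line contained in $K$, and the nearby lines cover
a neighbourhood of this point. So there is a compact set $F \subset \M$ of lines
contained in $K$ which cover $\{\rho \leq -b/4\}$. We fix $N,\eps,\mu$ such that
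lemma \ref{lemm_valeur} and proposition \ref{prop_convexe} hold, with $\eps$ so
small that $\Phi<0$ on $F$.

For $\kappa>0$, let $G_\kappa$ be the set of matrices $M$ such that the closed
ball of center $M$ and radius $\kappa$ lies in $G_0$. It is open, and it is
lamination convex as an intersection of translates of $G_0$. Let $\eta_\kappa$
be a smooth non-negative kernel of mass one supported in the ball of radius
$\kappa$. By proposition \ref{prop_convexe},
$$
\varphi_\kappa = \eta_\kappa * \Phi_1+\kappa|M|^2
$$
is admissible on $G_\kappa$. When $\kappa$ tends to $0$,
$\varphi_\kappa-\Phi_1$ tends uniformly to $0$. For small $\kappa$, we deduce
the following.

\begin{itemize}
\item
If $\varphi_\kappa(M) \leq 1$, then $\Phi(M)<b/4$, so $\rho<b/4$ on $\ell_M$.
Such matrices lie in a fixed compact subset of $G_0$, hence
$\{\varphi_\kappa \leq 1\}$ is compact in $G_\kappa$.
\item
We have $F \subset G_\kappa$ and $\varphi_\kappa<1$ on $F$.
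\item
By lemma \ref{lemm_valeur}, $\Phi_1$ is smooth near the compact set
$k(W) \subset G_0$, so the convergence is $C^\infty$ there. For $x \in W$, the
restriction of $\Phi_1$ to $A_x$ has a non-degenerate minimum at $k(x)$, with
value $e^{\mu\rho(x)}$. By the implicit function theorem, the restriction of
$\varphi_\kappa$ to $A_x$ has a critical point near $k(x)$, which is its minimum
by convexity. Thus the value function $f_\kappa$ of $\varphi_\kappa$ is defined
on $W$, and tends to $e^{\mu\rho}$ in $C^\infty(W)$.
\end{itemize}

Assume that $M$ is a critical point of $\varphi_\kappa$ with
$\varphi_\kappa(M)=1$, and let $x \in \ell_M$. Then $M$ is the minimum of
$\varphi_\kappa$ on $A_x \cap G_\kappa$. The first two points show that
$x \in W$. But then $df_\kappa(x)=0$, which contradicts the third point.
Therefore $(\varphi_\kappa,1)$ is regular. The same three points give
$$
K(\varphi_\kappa,1) = \{\rho \leq -b/4\} \cup \{x \in W : f_\kappa(x) \leq 1\}.
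$$
So $S(\varphi_\kappa,1)$ is a graph over $H$, which tends to $H$ in the
$C^\infty$ topology. In particular it is connected. It is standard by theorem
\ref{theo_deformation}, and so is $H$.
\hfill $\square$

\section{Examples of standard surfaces}
\label{section_exemples}

\subsection{Surfaces over a Jordan curve}

The following example shows that the hypotheses of theorem \ref{theo_principal}
put no bound on the number of points of $H$ on a line. We identify $\R^2$ with
$\C$, and we consider the circle bundle
$w : \p^3 \setminus \ell_\infty \rightarrow \C$ given by $w([t:y])=y/t$.

\begin{exem}
\label{exem_jordan}
Let $J \subset \C$ be any smooth Jordan curve. Then $H=w^{-1}(J)$ is hyperbolic
and satisfies the hypotheses of theorem \ref{theo_principal}. Its section by the
plane $t \in \R$ is $J$.
\end{exem}
\begin{proo}
Let $K$ be the preimage of the interior of $J$. The fibers of $w$ are lines, so
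(S1) holds, and $\ell_\infty$ lies in the other side. The line
$y=\alpha t+\beta\bar t$ is mapped to the circle $w=\alpha+\beta\,\bar t/t$.
Given $x \in H$, every circle through $w(x)$ is thus the diffeomorphic image of
a line through $x$. A small circle tangent to $J$ from the inside gives (S2). A
small circle tangent from the outside gives a line with the same property for
the other side. Hence the second fundamental form takes both signs at $x$.
\end{proo}

\subsection{Plane sections of surfaces of order four}

Let $H$ be a hyperbolic surface with sides $K$ and $U$, and let $\rho$ be a
defining function as above. The multiplicity of a line at a point of $H$ is the
vanishing order of the restriction of $\rho$ to this line.

\begin{defi}
$H$ has order at most four if, for every line, the sum of these multiplicities
is at most four.
\end{defi}

We assume this in the whole subsection. Note that a plane is tangent to $H$ at
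finitely many points, which are ordinary nodes of the section.

\begin{lemm}
\label{lemm_disque}
If a plane $\Pi$ is transverse to $H$, no component of $H \cap \Pi$ bounds a
disc in $H$.
\end{lemm}
\begin{proo}
Otherwise there is an innermost such disc $\Delta \subset H$, whose interior
misses $\Pi$. The curve $\partial\Delta$ is a component of a regular level of
$\rho_{|\Pi}$, so it is two-sided in $\Pi$ and bounds a closed disc
$E_0 \subset \Pi$. Lift $E_0$ to a disc $E$ in the great sphere
$S^2 \subset S^3$ which covers $\Pi$. We have $E \cap (-E)=\emptyset$.

Assume that $0$ is in the convex hull of $E$. By a theorem of Fenchel
\cite{fenchel}, each point of the convex hull of a connected compact subset of
$\R^3$ is a convex combination of three of its points. So there are
$a_1,a_2,a_3 \in E$ with a vanishing convex combination. No two of them are
antipodal, hence all three coefficients are positive. They lie on a great
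circle, on which we find in cyclic order $a_1,-a_3,a_2,-a_1,a_3,-a_2$. Each of
the six arcs so defined joins $E$ to $-E$, and thus leaves $E \cup (-E)$.
Therefore the intersection of $E_0$ with the corresponding line has at least
three components. Each of them is either an arc with two endpoints on $H$ or a
point of tangency. The line meets $H$ with total multiplicity at least 6, a
contradiction.

So there is a linear form $l$ on $\R^4$ which is positive on $E$. Lift $\Delta$
to a disc $\widetilde\Delta \subset S^3$ with boundary $\partial E$, and let
$l_0$ be an equation of $\Pi$ which is positive on the interior of
$\widetilde\Delta$. For large $C$, the form $l+Cl_0$ is positive on
$\widetilde\Delta$. In the affine chart which it defines, the affine function
$l_0/(l+Cl_0)$ attains its maximum on $\Delta$ at an interior point. This is
impossible on a hyperbolic surface.
\end{proo}

\begin{lemm}
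\label{lemm_tangent}
Let $\Pi$ be tangent to $H$ at exactly one point $x$. Then $H \cap \Pi$ is the
union of two smooth simple closed curves, which meet only at $x$ and are not
contractible in $\Pi$. The transverse sections close to this one are connected.
\end{lemm}
\begin{proo}
The component $\Gamma$ of $H \cap \Pi$ containing $x$ consists of two loops
based at $x$. The nearby transverse planes smooth the node in the two possible
ways.

Assume that each loop joins two adjacent half-branches of the node. Since $H$ is
orientable, a regular neighbourhood of $\Gamma$ in $H$ is a pair of pants. One
smoothing gives curves isotopic to two of its boundary circles, and the other
smoothing gives a curve isotopic to the third. The complement of the pair of
pants in the torus has Euler characteristic 1, so one of its components is a
disc. This contradicts lemma \ref{lemm_disque}.

Thus the loops join opposite half-branches. They are smooth simple closed curves
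with a single transverse intersection, so their classes in
$H_1(\Pi,{\mathbb Z}/2)$ are not zero. Moreover $H \setminus \Gamma$ is an open
disc. Any other component of the section would bound a disc in $H$ and would
persist in nearby sections, so there is none. Finally, both smoothings of
$\Gamma$ are connected.
\end{proo}

\begin{lemm}
\label{lemm_bitangent}
No plane is tangent to $H$ at two points.
\end{lemm}
\begin{proo}
Let $\Pi$ be tangent at the points $x_1,\ldots,x_r$ and no others, with
$r \geq 2$. No three of them are collinear, by the assumption on the order. In
the dual projective space, the planes close to $\Pi$ which are tangent near
$x_i$ form a smooth surface $V_i$, whose tangent plane at $\Pi$ is the plane
dual to $x_i$. Therefore $V_1 \cap V_2$ is a smooth curve, transverse to the
other $V_i$. Moving $\Pi$ along this curve, we may assume that $r=2$.

Near $\Pi$, the surfaces $V_1$ and $V_2$ now bound four chambers of transverse
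planes. On each chamber, the sections are isotopic to each other. Each chamber
is adjacent to planes with a single point of tangency, so its sections are
connected, by lemma \ref{lemm_tangent}. For $\Pi'$ in any of the chambers,
$\overline K \cap \Pi'$ is thus a disc or a M\"obius band, and its Euler
characteristic is 1 or 0. On the other hand, crossing $V_i$ in a suitable
direction attaches a band to $\overline K \cap \Pi'$ near $x_i$. This lowers the
Euler characteristic by one, independently of what happens at the other node. So
the Euler characteristic takes three values, a contradiction.
\end{proo}

\subsection{Case of quartics}

\begin{theo}
\label{theo_ordre}
Let $H$ be a hyperbolic surface of order at most four. Then both sides of $H$
are swept by lines, and $H$ is standard.
\end{theo}
\begin{proo}
We first prove (S2). Let $x \in H$ and let $\Pi$ be the tangent plane. By lemmas
\ref{lemm_tangent} and \ref{lemm_bitangent}, $H \cap \Pi$ is the union of two
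non-contractible curves $\Gamma_1,\Gamma_2$. The lines of $\Pi$ through $x$ form
a circle. Let $J_i$ be the subset of this circle consisting of the tangent $T_i$
to $\Gamma_i$ at $x$ and of the lines joining $x$ to another point of
$\Gamma_i$. It is a continuous image of $\Gamma_i$, hence it is closed. A line
of $J_i$ meets $\Gamma_i$ with total multiplicity at least 2, and therefore at
least 3, because this number is odd. A line in $J_1 \cap J_2$ would meet $H$
with total multiplicity at least 6, so $J_1 \cap J_2=\emptyset$.

Consequently, each of the two arcs from $T_1$ to $T_2$ contains a line which is
not in $J_1 \cup J_2$. Such a line meets $H$ only at $x$, with multiplicity 2.
The second fundamental form has opposite signs on the two arcs, so (S2) holds
for both sides.

Let us prove (S1) for a side $K$. We will use the following remark. Let
$m \subset \overline K$ be a line and let $x \in m \cap K$. Then $m$ can be
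moved into $K$ by turning it about $x$. In fact, $m$ meets $H$ in at most two
points, at which it is tangent. The infinitesimal motions of $m$ about $x$ form
a two-dimensional vector space. The derivative of $\rho$ at a point of contact
is a non-zero linear form on this space, whose kernel consists of the motions
inside the tangent plane. If there are two points of contact, the two forms are
independent by lemma \ref{lemm_bitangent}. So there is a motion which strictly
decreases $\rho$ near all the points of contact, and the remark follows.

Let $K_0$ be the union of the lines contained in $K$. It is open. It is not
empty, by (S2) and the remark. A point of $K$ in the closure of $K_0$ lies on a
line contained in $\overline K$, so it belongs to $K_0$ by the remark again.
Since $K$ is connected, $K_0=K$.

Both sides are thus swept by lines, and theorem \ref{theo_principal} applies.
\end{proo}

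\begin{coro}
\label{coro_quartique}
Let $P$ be a real quartic form in four variables, and let $H$ be a connected
component of $\{P=0\} \subset \p^3$ along which $dP$ does not vanish. If $H$ is
hyperbolic, then each side of $H$ contains a line, and $H$ can be deformed to a
quadric through embedded hyperbolic surfaces.
\end{coro}
\begin{proo}
Let $K$ be a side of $H$. For small $\eps$ of a suitable sign, the quartic
$P+\eps(|t|^2+|y|^2)^2$ has a component which is close to $H$ and contained in
$K$. The quartics containing a line form a proper algebraic subset of the space
of quartics. After a further perturbation, we thus obtain a hyperbolic surface
$H'$, arbitrarily close to $H$ in the $C^\infty$ topology, which has a side
contained in $K$ and lies on a quartic without lines. By B\'ezout's theorem,
$H'$ has order at most four. Theorem \ref{theo_ordre} shows that $K$ contains a
line and that $H'$ is standard. Therefore $H$ is standard.
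\end{proo}

\end{document}
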